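\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rmk}[dfn]{Remark}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\S{\mathcal{S}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}(m,\kappa,r_0)}
\def\B{\mathcal{B}(m,r)}
\newcommand{\pv}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title{Discretization of the Hodge Laplacian by Vietoris--Rips complexes,
and an obstruction for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a weighted finite set approximating a closed $m$-dimensional
Riemannian manifold $M$, and join the points of $X$ at distance less than
$\eps$. We prove that the combinatorial Laplacian of the resulting
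Vietoris--Rips complex converges spectrally to the Hodge Laplacian, in every
degree. If $|Sec|\le r^{-2}$ and $Inj\ge r$, the two kernels have the same
dimension and the positive eigenvalues satisfy
$|\lambda_k(X)^{-1}-\lambda_k(M)^{-1}|\le C(\eta\lambda_k(M)^{-1}+\eps^2)$
for all $k$. Here $\eta\ge(\eps/r)^2$ is the small relative error of the data
and $C$ depends only on $m$. Both error terms are optimal, and the estimate is
uniform over all flat Riemannian coefficient bundles. In particular, the spectrum
on forms is recovered almost surely from the neighborhood graph of $N$ random
points when $\eps\to0$ and $N\eps^m/\log N\to\infty$. For the Dirac operator we
show that, in every dimension $m\ge3$, no local discretization has a comparable
spectrum. This answers a question of Mantuano.

\smallskip
\textbf{Mathematics Subject Classification}: 58J50, 58A14, 55U10, 53C27.

\smallskip
\textbf{Key words}: Hodge Laplacian, Vietoris--Rips complex, discretization,
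eigenvalues, flat bundle, random geometric graph, Dirac operator.
\end{abstract}

\section{Introduction}

Let $\M$ be the class of closed connected $m$-manifolds with
$Ricci\ge-(m-1)\kappa$ and $Inj\ge r_0$. Mantuano proved in \cite{Ma1} that the
Laplacian of $M\in\M$ and that of a graph $X$ discretizing $M$ satisfy
\begin{equation}\label{old}
c'\lambda_k(X)\le\lambda_k(M)\le c\,\lambda_k(X),
\end{equation}
with constants depending only on the class and the mesh. In \cite{Ma2} she
extended this to certain rough Laplacians, and asked whether such a comparison
holds for the Laplacian on $p$-forms and for the Dirac operator. The purpose is to
read the spectrum from as little local information as possible.

For functions, distances and volumes are enough to compute the spectrum.
Burago, Ivanov and Kurylev \cite{BIK} join the points of a fine net which are at
distance less than $\eps$, and show that the constants in (\ref{old}) then tend
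to $1$. This was carried over to random samples \cite{GGHS} and to connection
Laplacians \cite{BIKL}.

Less is known for forms. Mantuano \cite{Ma3} obtained (\ref{old}) for a \v Cech
complex under a two-sided curvature bound, with constants that do not identify
the eigenvalues; see \cite{BMT} for recent eigenvalue bounds in $\M$. Dodziuk and
Patodi \cite{DP} proved convergence, but they need a triangulation and the
$L^2$-products of its Whitney forms. The natural counterpart of \cite{BIK} is
the combinatorial Laplacian of the \emph{Vietoris--Rips complex}, whose simplices
are the cliques of the neighborhood graph. This operator is widely used in data
analysis. The topology of the complex is understood \cite{Ha,La}, as is the
cohomology of a continuous analogue \cite{BSSS,SS}. There are also consistency
results, which evaluate the discrete operator or its energy on a fixed smooth
form \cite{CMK,HK,LW}. They do not exclude spurious small eigenvalues, and to our
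knowledge spectral convergence was open beyond the part of the spectrum that
comes from functions. The difficulty is that the simplices overlap with unbounded
multiplicity and are arbitrarily degenerate, so that most cochains look nothing
like differential forms.

\medskip

Our main result (Theorem \ref{main}) proves this convergence in all degrees.
Suppose $|Sec|\le r^{-2}$ and $Inj\ge r$, and let the positions, distances and
weights be known with a small relative error $\eta\ge(\eps/r)^2$. Then the
Betti numbers agree, and for every $k\ge1$
\begin{equation}\label{new}
\left|\frac1{\lambda_{k,p}(X)}-\frac1{\lambda_{k,p}(M)}\right|
\le C\left(\frac{\eta}{\lambda_{k,p}(M)}+\eps^2\right),
\end{equation}
where $\lambda_{k,p}$ is the $k^{th}$ coexact eigenvalue in degree $p$ and $C$
depends only on $m$. Thus (\ref{old}) holds with constants
$1+O(\eta+\eps^2\lambda_{k,p}(M))$, as long as this error is small. Neither the
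diameter nor the volume appears, and arbitrarily small eigenvalues are
approximated with a small \emph{relative} error. The forms may take values in any
flat Riemannian bundle, so one discretization serves for all finite coverings of
$M$. A version of (\ref{new}) holds in the whole class $\M$
(Corollary \ref{ricci}). For random points, the neighborhood graph alone
determines the spectrum in the limit (Corollary \ref{random}).

For the Dirac operator the answer to Mantuano's question is negative. On the
coverings of one fixed nilmanifold, no locally defined operator of finite range
can even have a kernel of the right dimension (Theorem \ref{dirac}).

\medskip

Section \ref{settings} defines the operators and the discretizations.
Section \ref{comp} contains the main theorem and its proof. The two corollaries
are derived in Section \ref{appl}, and Section \ref{secdirac} treats the Dirac
operator. Some standard estimates in normal coordinates are proved in the
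appendix.

\section{Settings}\label{settings}

\subsection{Hodge Laplacian}

Let $(M,g)$ be a closed Riemannian manifold of dimension $m$ and $E$ a flat
Riemannian vector bundle over $M$. Forms take values in $E$, and $(\cdot,\cdot)$,
$\|\cdot\|$ are the $L^2$-product and norm. We write $\lambda_{k,p}(M)$ for the
$k^{th}$ positive eigenvalue of $d^*d$ on $p$-forms. An eigenvalue which does not
exist is set equal to $\infty$. The positive spectrum of the Hodge Laplacian in
degree $p$ is the union of the sequences $\lambda_{k,p}(M)$ and
$\lambda_{k,p-1}(M)$, and its kernel has dimension $b_p(M;E)$.

Let $G$ be the operator which sends an exact $(p+1)$-form to its coexact primitive
and vanishes on the orthogonal complement of the exact forms. The non-zero
eigenvalues of $GG^*$ are the numbers $1/\lambda_{k,p}(M)$.

Denote by $\B$ the class of closed $m$-manifolds with $|Sec|\le r^{-2}$ and
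$Inj\ge r$. In this class, the Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\|\nabla\omega\|^2\le\|d\omega\|^2+\|d^*\omega\|^2+Cr^{-2}\|\omega\|^2 .
\end{equation}
Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ depend only on $m$.

\subsection{Discretization}

\begin{dfn}\label{disc}
An \textbf{$(\eps,\eta)$-discretization} of $M$ is a finite set $X\subset M$, with
weights $\mu_x>0$ and a graph structure, such that
\begin{enumerate}
\item[i)] distinct points are adjacent if their distance is less than
$(1-\eta)\eps$, and are not adjacent if it exceeds $(1+\eta)\eps$;
\item[ii)] there are probability measures $\pi_x$ on $M$, supported within distance
$\eta\eps$ of $x$, with
$(1-\eta)\,dV\le\sum_x\mu_x\pi_x\le(1+\eta)\,dV$.
\end{enumerate}
\end{dfn}

For example, take a maximal $\eta\eps$-separated set, join points at distance less
than $\eps$, and let $\mu_x$ be the volume of the Voronoi cell of $x$. The measures
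$\pi_x$ are not needed to define the discrete operator. Note that $\eta$ may always
be increased.

\subsection{Combinatorial Laplacian}

Let $X_p$ be the set of tuples $x=(x_0,\dots,x_p)$ whose entries are pairwise equal
or adjacent. A $p$-cochain is an alternating function on $X_p$, and
\[
\delta f(x_0,\dots,x_{p+1})=\sum_i(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_{p+1}).
\]
The value $f(x)$ is a parallel section of $E$ over a small ball containing $x$.
Each formula below involves only one small ball, over which $E$ is trivialized by
parallel sections. We therefore write as if the coefficients lay in a fixed
Euclidean space. Its dimension will play no role.

For $y_0,\dots,y_p\in\R^m$ put
\[
\pv{y}=\frac1{p!}(y_1-y_0)\wedge\dots\wedge(y_p-y_0).
\]
The norm of $\pv y$ is the volume of the simplex $y$. Let $T_p$ be the set of
$v\in(\R^m)^p$ such that $\{0,v_1,\dots,v_p\}$ has diameter less than $1$. Set
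$a_0=1$,
\[
a_p=\binom mp^{-1}\int_{T_p}|\pv{0,v}|^2dv\qquad(1\le p\le m),
\]
and $a_p=1$ for $p>m$. We use the inner product
\[
(f,f')=\sum_{x\in X_p}w(x)\langle f(x),f'(x)\rangle,\qquad
w(x)=\frac{\mu_{x_0}\cdots\mu_{x_p}}{a_p\,\eps^{p(m+2)}} .
\]
If $L(x)$ is the set of $z\in X$ with $(z,x)\in X_p$, then for $x\in X_{p-1}$
\begin{equation}\label{adj}
\delta^*f(x)=\frac{(p+1)a_{p-1}}{a_p\,\eps^{m+2}}\sum_{z\in L(x)}\mu_zf(z,x).
\end{equation}
The \textbf{combinatorial Laplacian} is $\delta^*\delta+\delta\delta^*$. Its kernel
consists of the harmonic cochains. We define $\lambda_{k,p}(X)$ and $G_X$ from
$\delta$ as $\lambda_{k,p}(M)$ and $G$ were defined from $d$.

\begin{rmk}
In degree $0$ this is the operator of \cite{BIK}, or a discrete magnetic Laplacian
if $E$ has holonomy. If all the weights equal $\mu$, then $\delta^*\delta$ is the
usual unweighted upper Laplacian of the clique complex, multiplied by
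$(p+2)a_pa_{p+1}^{-1}\mu\,\eps^{-m-2}$.
\end{rmk}

\section{Spectra comparison for the Hodge Laplacian and the combinatorial
Laplacian}\label{comp}

\begin{thm}\label{main}
There exist $\eta_0,C>0$, depending only on $m$, with the following property. Let
$M\in\B$, let $E$ be a flat Riemannian bundle over $M$, and let $X$ be an
$(\eps,\eta)$-discretization with $(\eps/r)^2\le\eta\le\eta_0$. Put
$\bar\eta=\eta+\eps/r$. Then for $0\le p\le m$:
\begin{enumerate}
\item[i)] the space of harmonic $p$-cochains has dimension $b_p(M;E)$;
\item[ii)] inequality (\ref{new}) holds for every $k\ge1$;
\item[iii)] the cochain map $\D$ of Definition \ref{defD} satisfies
\[
\|G_X-\D G\D^*\|\le C(\bar\eta\|G\|+\eps),
\]
and for every harmonic $p$-form $\omega$, the cochain $\D\omega$ is within
$C\bar\eta\|\omega\|$ of a harmonic cochain.
\end{enumerate}
\end{thm}

\begin{rmk}
Neither error term in (\ref{new}) can be improved. Multiplying the weights by
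$1+\eta$ multiplies the eigenvalues by $1+\eta$. Moreover $\|\delta\|\le C/\eps$, so
the finite $\lambda_{k,p}(X)$ are at most $C\eps^{-2}$, although refining $X$ makes
their number arbitrarily large. For fixed $M$, parts ii) and iii), together with
Proposition \ref{prpD}, also give convergence of the eigenspaces.
\end{rmk}

As in \cite{Ma2}, the proof uses a smoothing operator $\S$ and a discretizing
operator $\D$. Here they are cochain maps. Comparing spectra through cochain maps
and bounded homotopies is a classical idea \cite{GS,Ma3,AFW}, but norm bounds alone
give no more than (\ref{old}). Two further arguments are needed. First, coning each
simplex from a randomly chosen point near its barycenter gives a homotopy from
$\D\S$ to the identity. Its norm is $O(\eps)$ however dense $X$ is, which rules out
spurious small eigenvalues. Second, a reflection symmetry of the set of common
neighbors of a simplex shows that $\D$ sends parallel forms to almost coclosed
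cochains. Together these facts show that, on cocycles, $\S$ is almost the adjoint
of $\D$. This produces the sharp constants.

Throughout the section the assumptions of the theorem hold, and $\eta_0$ is
decreased finitely many times. Only degrees up to $m+2$ occur.

\subsection{Geodesic simplices}

For $o\in M$, identify $B_o=B(o,20\eps)$ with a Euclidean ball by normal
coordinates. Balls of radius at most $20\eps$ are convex. Let $\gamma(x,y,t)$,
$0\le t\le1$, be the minimizing geodesic from $x$ to $y$. Put
\[
N(\omega)=\eta\|\omega\|+\eps\|\nabla\omega\|,
\]
and let $N_o(\omega)$ be the same expression with norms taken over $B_o$. By
(\ref{weitz}),
\begin{equation}\label{N}
N(\omega)\le C\big(\bar\eta\|\omega\|+\eps\|d\omega\|+\eps\|d^*\omega\|\big),
\qquad\bar\eta^2\le4\eta .
\end{equation}

\begin{lmm}\label{local}
The following hold in $B_o$.
\begin{enumerate}
\item[i)] The metric, the distance and the volume are Euclidean up to a factor
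$1+O(\eta)$.
\item[ii)] We have
\begin{align*}
\gamma&=(1-t)x+ty+O(\eta\eps),&\partial_t\gamma&=y-x+O(\eta\eps),\\
\partial_x\gamma&=(1-t)(I+O(\eta)),&\partial_y\gamma&=t(I+O(\eta)).
\end{align*}
\item[iii)] For every $\omega\in H^1$ there is a form $\omega_o$ with constant
coefficients such that
$\|\omega-\omega_o\|_{B_o}+\eta\|\omega_o\|_{B_o}\le CN_o(\omega)$.
\end{enumerate}
\end{lmm}

\textbf{Proof}: see Appendix \ref{app}. $\Box$

\medskip

Fix a maximal $\eps$-separated set $\mathcal O\subset M$. The balls $B_o$,
$o\in\mathcal O$, have bounded overlap, so
$\sum_oN_o(\omega)^2\le CN(\omega)^2$. Fix also $b=\frac1{4(m+2)}$. By
Definition \ref{disc},
\begin{equation}\label{mass}
c\,\eps^m\le\sum_{x\in X\cap B(z,R)}\mu_x\le C\eps^m
\qquad(z\in M,\ \ b\eps/2\le R\le20\eps).
\end{equation}

For a tuple $y=(y_0,\dots,y_p)$ in some $B_o$, define $s_y:[0,1]^p\to M$ by
$s_{(y_0)}=y_0$ and
\[
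s_y(t_1,\dots,t_p)=\gamma\big(y_0,s_{(y_1,\dots,y_p)}(t_2,\dots,t_p),t_1\big).
\]
The image lies in every small convex ball containing $y$. The face $t_j=1$ is the
simplex without $y_{j-1}$, the face $t_p=0$ is the simplex without $y_p$, and the
other faces are degenerate. Hence Stokes' formula reads
\begin{equation}\label{stokes}
\int s_y^*d\omega=\sum_i(-1)^i\int s_{(y_0,\dots,\widehat{y_i},\dots,y_p)}^*\omega .
\end{equation}

Let $\beta_i(t)$ be the barycentric coordinates of the point given by the same
construction in Euclidean space. Induction on $p$ and Lemma \ref{local} give
\begin{equation}\label{simplex}
s_y(t)=\sum_i\beta_i(t)y_i+O(\eta\eps),\qquad
\frac{\partial s_y}{\partial y_i}=\beta_i(t)I+O(\eta),
\end{equation}
and $\partial_{t_j}s_y=t_1\cdots t_{j-1}(u_j+O(\eta\eps))$. Here $u_j$ is a vector
from $y_{j-1}$ to a point of the Euclidean simplex $(y_j,\dots,y_p)$, so that
$u_1\wedge\dots\wedge u_p=p!\pv y$. The function
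$\rho(t)=p!\,t_1^{p-1}t_2^{p-2}\cdots t_{p-1}$ is a probability density on the cube,
and we obtain
\begin{equation}\label{xi}
\xi_y(t):=\rho(t)^{-1}\,\partial_{t_1}s_y\wedge\dots\wedge\partial_{t_p}s_y
=\pv y+O(\eta\eps^p).
\end{equation}
No non-degeneracy of $y$ is required.

\subsection{Smoothing operator}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and supported
in $[0,1)$. The functions
\[
\psi_x(z)=\frac{\mu_x\,\chi(d(x,z)/b\eps)}{\sum_{x'}\mu_{x'}\,\chi(d(x',z)/b\eps)},
\qquad x\in X,
\]
form a smooth partition of unity. By (\ref{mass}),
\begin{equation}\label{psi}
\operatorname{supp}\psi_x\subset B(x,b\eps),\qquad
\psi_x+\eps|d\psi_x|\le C\mu_x\eps^{-m}.
\end{equation}

\begin{dfn}
The \textbf{smoothing operator} is given by the Whitney-type formula
\[
\S f=\sum_{x\in X_p}f(x)\,\psi_{x_0}\,d\psi_{x_1}\wedge\dots\wedge d\psi_{x_p}.
\]
\end{dfn}

\begin{prp}\label{prpS}
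We have $d\S=\S\delta$ and $\|\S f\|\le C\|f\|$.
\end{prp}

\textbf{Proof}: every tuple in $X\cap B(z,b\eps)$ belongs to $X_p$, so near $z$ the
indices may be summed independently. In $\S\delta f$, the terms which omit $x_i$ with
$i\ge1$ vanish, since $\sum d\psi_x=0$. The remaining term is $d\S f$, since
$\sum\psi_x=1$. Next, (\ref{mass}), (\ref{psi}) and the Cauchy--Schwarz inequality give
\[
|\S f(z)|^2\le C\eps^{-m}\sum_{x\subset B(z,b\eps)}w(x)|f(x)|^2 .
\]
Integrate in $z$. $\Box$

\subsection{Discretizing operator}

Given $x\in X_p$, choose independently points $y_i$ with law $\pi_{x_i}$, a uniform
permutation $\tau$ of $\{0,\dots,p\}$, and $t$ with density $\rho$. Let $y_\tau$ be the
permuted tuple, and put
\[
s=s_{y_\tau}(t),\qquad\xi=\operatorname{sgn}(\tau)\,\xi_{y_\tau}(t)\in\Lambda^pT_sM .
\]
Write $\EE_x$ for the expectation. If $x\subset B(o,3\eps)$, then $s\in B_o$, and
(\ref{xi}) gives
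\begin{equation}\label{xi2}
\xi=\pv x+O(\eta\eps^p).
\end{equation}

\begin{dfn}\label{defD}
The \textbf{discretizing operator} is $\D\omega(x)=\EE_x[\omega_s(\xi)]$.
\end{dfn}

Thus $\D$ integrates over geodesic simplices, averages over their vertices and
antisymmetrizes. The last two operations commute with $\delta$, so (\ref{stokes})
gives $\D d=\delta\D$ on smooth forms. The bound in Proposition \ref{prpD} i) below
extends $\D$ to $L^2$ and this identity to $H^1$. Both $\S$ and $\D$ vanish in degrees
above $m$.

\begin{lmm}\label{moments}
Let $p\le m$. For every function $u\ge0$ and all $p$-forms $\omega,\omega'$,
\begin{gather}
\eps^{2p}\sum_{x\in X_p}w(x)\,\EE_x[u(s)]\le C\int_Mu\,dV,\label{m1}\\
\Big|\sum_{x\in X_p}w(x)\,\EE_x\langle\omega_s(\xi),\omega'_s(\xi)\rangle
-(\omega,\omega')\Big|\le C\eta\|\omega\|\|\omega'\|.\label{m2}
\end{gather}
\end{lmm}

\textbf{Proof}: let $F(y)$ be the density on $M^{p+1}$ of the measure
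$\sum_{x\in X_p}\bigotimes_i\mu_{x_i}\pi_{x_i}$. It is symmetric, so we may take $\tau$
to be the identity. By Definition \ref{disc}, $F\le C$ everywhere, $F=1+O(\eta)$ if
$\operatorname{diam}y<(1-3\eta)\eps$, and $F=0$ if
$\operatorname{diam}y>(1+3\eta)\eps$. Both sums are integrals in $(y,t)$ against
$a_p^{-1}\eps^{-p(m+2)}F(y)\rho(t)$.

Cutting $M$ into measurable pieces, we may assume that $u$, $\omega$, $\omega'$ vanish
outside a ball $B(o,\eps)$. Only tuples $y\subset B(o,3\eps)$ then contribute. Fix $t$
and write $y_i=y_0+\eps v_i$, with $|v_i|\le2$. For fixed $v$, the map
$y_0\mapsto s=s_y(t)$ on $B(o,10\eps)$ has derivative $I+O(\eta)$ and moves points by at
most $3\eps$, by (\ref{simplex}). It is therefore a diffeomorphism onto a set
containing $B(o,\eps)$. In the variables $(s,v)$, the volume element of $M^{p+1}$ is
$(1+O(\eta))\eps^{mp}\,dV(s)\,dv$. This proves (\ref{m1}).

Moreover $\xi=\eps^p(\pv{0,v}+O(\eta))$. The function $F$ equals $1_{T_p}(v)+O(\eta)$,
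except on the set $(1+C\eta)T_p\setminus(1-C\eta)T_p$, which has measure $O(\eta)$. Up
to an error $O(\eta\int|\omega||\omega'|)$, the sum in (\ref{m2}) is thus
\[
\int_M\frac1{a_p}\int_{T_p}
\big\langle\omega_s\pv{0,v},\omega'_s\pv{0,v}\big\rangle\,dv\,dV(s).
\]
The symmetric tensor $\int_{T_p}\pv{0,v}\otimes\pv{0,v}\,dv$ is invariant under $O(m)$,
which acts irreducibly on $\Lambda^p\R^m$. Taking the trace shows that it is $a_p$ times
the identity. This proves (\ref{m2}). $\Box$

\begin{prp}\label{prpD}
For $\omega\in H^1$ and $\omega'\in L^2$,
\begin{enumerate}
\item[i)] $\|\D\omega'\|^2\le(1+C\eta)\|\omega'\|^2$,
\item[ii)] $\|\D\omega\|^2\ge(1-C\eta)\|\omega\|^2-CN(\omega)^2$,
\item[iii)] $|(\D\omega,\D\omega')-(\omega,\omega')|\le CN(\omega)\|\omega'\|$,
\item[iv)] $\|\delta^*\D\omega\|\le C\eps^{-1}N(\omega)$.
\end{enumerate}
\end{prp}

\textbf{Proof}: i) follows from (\ref{m2}) and Jensen's inequality. By (\ref{xi2}), for
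$x\subset B(o,3\eps)$ we have
\[
|\omega_s(\xi)-\omega_o\pv x|\le C\eps^p\big(|\omega-\omega_o|(s)+\eta|\omega_o|\big).
\]
Hence (\ref{m1}) and Lemma \ref{local} iii) give
\begin{equation}\label{freeze}
\sum_{x\subset B(o,3\eps)}w(x)\,\EE_x\big|\omega_s(\xi)-\omega_o\pv x\big|^2
\le CN_o(\omega)^2 .
\end{equation}
Put $V(\omega)^2=\sum_xw(x)\EE_x|\omega_s(\xi)-\D\omega(x)|^2$. The mean minimizes the
mean square deviation, so summing (\ref{freeze}) over $o\in\mathcal O$ gives
$V(\omega)\le CN(\omega)$. Also $V(\omega')\le C\|\omega'\|$ by (\ref{m2}). The sum in
(\ref{m2}) differs from $(\D\omega,\D\omega')$ by a covariance, which is at most
$V(\omega)V(\omega')$ in absolute value. This proves ii) and iii).

For iv), let $p\ge1$. On tuples in $B(o,3\eps)$ write $\D\omega=f_o+e_o$, where
$f_o(x)=\omega_o\pv x$. We estimate $\delta^*\D\omega$ on those $x\in X_{p-1}$ with
$x_0\in B(o,\eps)$. By (\ref{adj}), (\ref{mass}) and the Cauchy--Schwarz inequality,
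followed by (\ref{freeze}),
\[
\sum_{x_0\in B(o,\eps)}w(x)|\delta^*e_o(x)|^2
\le C\eps^{-2}\sum_{x'\subset B(o,3\eps)}w(x')|e_o(x')|^2
\le C\eps^{-2}N_o(\omega)^2 .
\]
To treat $f_o$, let $\Omega$ be the intersection of the Euclidean balls of radius
$\eps$ centered at $x_0,\dots,x_{p-1}$. The measure $\sum_{z\in L(x)}\mu_z\pi_z$ has
bounded density. This density equals $(1+O(\eta))1_\Omega$ outside $p$ spherical shells
of thickness $O(\eta\eps)$. Therefore
\[
\sum_{z\in L(x)}\mu_z\pv{z,x}=\int_\Omega\pv{y,x}\,dy+O(\eta\eps^{m+p}).
\]
The orthogonal symmetry with respect to the affine span of $x_0,\dots,x_{p-1}$ preserves
$\Omega$. It changes the sign of $\pv{y,x}$, which is an affine function of $y$ vanishing
on that span. So the integral is zero, and
$|\delta^*f_o(x)|\le C\eta\eps^{p-2}|\omega_o|$. By (\ref{mass}),
\[
\sum_{x_0\in B(o,\eps)}w(x)|\delta^*f_o(x)|^2
\le C\eta^2\eps^{m-2}|\omega_o|^2\le C\eps^{-2}N_o(\omega)^2 .
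\]
Summing over $o\in\mathcal O$ gives iv). $\Box$

\subsection{Construction of the homotopy}

\begin{prp}\label{prpH}
There are linear maps $H$, lowering the degree of cochains by one, such that
$\|Hf\|\le C\eps\|f\|$ and, in degrees at most $m+1$,
\begin{equation}\label{homotopy}
f-\D\S f=\delta Hf+H\delta f .
\end{equation}
\end{prp}

\textbf{Proof}: we work with real oriented chains of the clique complex. A tuple with a
repeated entry counts as zero. For a $p$-simplex $\sigma$ put
\[
Q\sigma=\sum_{z\in X_p}q(\sigma,z)[z],\qquad
q(\sigma,z)=\D(\psi_{z_0}d\psi_{z_1}\wedge\dots\wedge d\psi_{z_p})(\sigma).
\]
Then $\D\S f(\sigma)=f(Q\sigma)$. Hence $Q$ commutes with $\partial$, and in degree $0$ it
preserves the sum of the coefficients. By (\ref{psi}),
\begin{equation}\label{q}
|q(\sigma,z)|\le C\prod_i\mu_{z_i}\eps^{-m}.
\end{equation}

For each unoriented simplex $\sigma$ of dimension $p\le m+1$, choose an order of its
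vertices. Let $c_\sigma$ be the point of the geodesic simplex $s_\sigma$ whose
barycentric coordinates $\beta_i$ are all equal. By (\ref{simplex}), its distance to each
vertex is at most $(\frac p{p+1}+C\eta)\eps$. So a ball
\[
U_\sigma=B\Big(c_\sigma,\big(1-\tfrac1{m+2}+C\eta\big)\eps\Big)
\]
contains the supports of the measures $\pi_x$, $x\in\sigma$, and the vertices themselves.
Being convex, it contains $c_\tau$ for every face $\tau$ of $\sigma$. It also contains all
the geodesic simplices used to define $Q\tau$.

Write $z*[y_0,\dots,y_p]=[z,y_0,\dots,y_p]$, and define by induction on the dimension
\begin{equation}\label{cone}
h\sigma=\sum_{z\in X}\psi_z(c_\sigma)\;z*(\sigma-Q\sigma-h\partial\sigma),
\end{equation}
the last term being absent for vertices. We check that these cones belong to the
complex. By induction, every vertex occurring in the bracket lies within $b\eps$ of
$U_\sigma$. Every apex $z$ with a non-zero coefficient lies within $b\eps$ of
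$c_\sigma$. Their distance is at most
\[
\big(1-\tfrac1{m+2}+2b+C\eta\big)\eps<(1-\eta)\eps .
\]
So $z$ is equal or adjacent to all those vertices, and the cones are cliques.

If $\partial h+h\partial=1-Q$ holds in lower dimensions, the bracket in (\ref{cone}) is a
cycle. For $p=0$, the sum of its coefficients is zero. In both cases it is the boundary
of its cone. Hence $\partial h+h\partial=1-Q$ up to dimension $m+1$, and
$Hf(\sigma)=f(h\sigma)$ satisfies (\ref{homotopy}).

It remains to bound $H$. Unwinding (\ref{cone}) and using (\ref{psi}) and (\ref{q}), we
see that $h\sigma$ is a sum of at most $C$ chains of the form
\[
\sum_{z_1,\dots,z_j}k(\sigma,z)\,[z_1,\dots,z_j,\tau],\qquad
|k(\sigma,z)|\le C\prod_{i=1}^j\mu_{z_i}\eps^{-m}.
\]
Here $\tau$ is a face of $\sigma$, possibly empty, with $p+2-j$ vertices. The sum runs over
cliques $(z,\tau)$ within $3\eps$ of every vertex of $\sigma$. By (\ref{mass}) and the
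Cauchy--Schwarz inequality, the squared value of $f$ on such a chain is at most
\[
C\eps^{-mj}\sum_z\mu_{z_1}\cdots\mu_{z_j}|f(z,\tau)|^2 .
\]
Multiply by $\prod_{x\in\sigma}\mu_x$ and sum over $\sigma$. The $j-1$ vertices of $\sigma$
outside $\tau$ contribute at most $C\eps^{m(j-1)}$. Thus
\[
\sum_{x\in X_p}\mu_{x_0}\cdots\mu_{x_p}|Hf(x)|^2
\le C\eps^{-m}\sum_{x\in X_{p+1}}\mu_{x_0}\cdots\mu_{x_{p+1}}|f(x)|^2 .
\]
By the definition of $w$, this says that $\|Hf\|^2\le C\eps^2\|f\|^2$. $\Box$

\begin{lmm}\label{key}
If $z$ is a cocycle of degree at most $m+1$ and $\omega\in H^1$, then
\[
|(\D\omega,z)-(\omega,\S z)|\le CN(\omega)\|z\| .
\]
\end{lmm}

\textbf{Proof}: by (\ref{homotopy}),
$(\D\omega,z)=(\D\omega,\D\S z)+(\delta^*\D\omega,Hz)$. Apply
Proposition \ref{prpD} iii) to the first term and iv) to the second, together with the
bounds on $\S$ and $H$. $\Box$

\subsection{Conclusion}

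\textbf{Proof of Theorem \ref{main}}: let $\Pi$ be the orthogonal projection onto the
$p$-cocycles. A coexact form $\beta\in H^1$ is orthogonal to the closed forms $\S z$, so
Lemma \ref{key} gives
\begin{equation}\label{coex}
\|\Pi\D\beta\|\le CN(\beta).
\end{equation}

\emph{The kernel.} By (\ref{homotopy}), $\D$ is surjective in cohomology. Let
$\omega\ne0$ be a harmonic form. Then $N(\omega)\le C\bar\eta\|\omega\|$, and
$(\omega,\S z)=0$ for every coboundary $z$. By Lemma \ref{key}, the exact part of the
cocycle $\D\omega$ has norm at most $C\bar\eta\|\omega\|$. Since
$\|\D\omega\|\ge\frac12\|\omega\|$, its harmonic part is not zero. So $\D$ is also
injective in cohomology. This proves i) and the second claim of iii).

\medskip

\emph{Upper bound for $\lambda_{k,p}(X)$.} Let $p<m$, $\lambda=\lambda_{k,p}(M)$ and
$\theta=\eta+\eps^2\lambda$. Let $\beta$ lie in the span of the first $k$ coexact
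eigenforms, and put $f=(1-\Pi)\D\beta$. By (\ref{N}),
$N(\beta)^2\le C\theta\|\beta\|^2$. Proposition \ref{prpD} and (\ref{coex}) give
\begin{align*}
\|f\|^2&=\|\D\beta\|^2-\|\Pi\D\beta\|^2\ge(1-C\theta)\|\beta\|^2,\\
\|\delta f\|^2&=\|\D d\beta\|^2\le(1+C\eta)\lambda\|\beta\|^2 .
\end{align*}
If $C\theta<1$, the cochains $f$ form a $k$-dimensional space orthogonal to the cocycles.
The min-max theorem then yields, with a larger $C$,
\[
\frac1{\lambda_{k,p}(X)}\ge\frac{1-C\eta}{\lambda}-C\eps^2 .
\]
If $C\theta\ge1$, or if $p=m$, this inequality is trivial.

\medskip

\emph{Lower bound for $\lambda_{k,p}(X)$.} Let $f$ be a $p$-cochain with $\Pi f=0$, and put
\[
\alpha=G^*\D^*f,\qquad e=G_X^*f-\D\alpha .
\]
The form $\alpha$ is exact and belongs to $H^1$, and $d^*\alpha$ is the coexact part of
$\D^*f$. Hence
\begin{equation}\label{Nalpha}
N(\alpha)\le C(\bar\eta\|\alpha\|+\eps\|f\|).
\end{equation}
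Both $G_X^*f$ and $\D\alpha=\delta\D G\alpha$ are coboundaries, so $e$ is one too.

For any coboundary $z$, the form $\S z$ is exact, and (\ref{homotopy}) gives
$z=\delta(\D G\S z+Hz)$. This primitive differs from $G_Xz$ by a cocycle. As $f$ is
orthogonal to the cocycles,
\[
(G_X^*f,z)=(f,\D G\S z+Hz)=(\alpha,\S z)+(f,Hz).
\]
Take $z=e$ and subtract $(\D\alpha,e)$. Lemma \ref{key} and (\ref{Nalpha}) give
\begin{equation}\label{e}
\|e\|\le C(\bar\eta\|\alpha\|+\eps\|f\|).
\end{equation}
Likewise, $\D G\alpha$ is a primitive of $\D\alpha$, so
$(G_X^*f,\D\alpha)=(f,\D G\alpha)=\|\alpha\|^2$. Expanding $\|e\|^2$, we obtain the identity
\[
\|G_X^*f\|^2=2\|\alpha\|^2-\|\D\alpha\|^2+\|e\|^2 .
\]
By Proposition \ref{prpD} ii), (\ref{Nalpha}), (\ref{e}) and $\bar\eta^2\le4\eta$,
\[
\|G_X^*f\|^2\le(1+C\eta)\|\alpha\|^2+C\eps^2\|f\|^2 .
\]
Now require $\D^*f$ to be orthogonal to the first $k-1$ coexact eigenforms. This imposes at
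most $k-1$ linear conditions on $f$, and implies
$\|\alpha\|^2\le(1+C\eta)\|f\|^2/\lambda_{k,p}(M)$. The min-max theorem for $G_XG_X^*$ gives
\[
\frac1{\lambda_{k,p}(X)}\le\frac{1+C\eta}{\lambda_{k,p}(M)}+C\eps^2 .
\]
This includes the case $p=m$, where $\alpha=0$. Part ii) is proved.

\medskip

\emph{The operator estimate.} On the kernel of $\Pi$, the operator $G_X^*-\D G^*\D^*$ has
norm at most $C(\bar\eta\|G\|+\eps)$, by (\ref{e}). On the cocycles, $G_X^*$ vanishes, while
\[
\|G^*\D^*\Pi\|=\|\Pi\D G\|\le C(\bar\eta\|G\|+\eps)
\]
by (\ref{coex}) and (\ref{N}). This completes the proof of iii). $\Box$

\section{Lower Ricci bounds and random samples}\label{appl}

Definition \ref{disc} tolerates small bi-Lipschitz changes of the metric. This allows us to
remove the upper curvature bound.

\begin{cor}\label{ricci}
There exist $\eta_1,C>0$, depending only on $m$, with the following property. For every
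$0<\eta\le\eta_1$ there is $\eps_0=\eps_0(m,\kappa,r_0,\eta)>0$ such that parts i) and ii) of
Theorem \ref{main} hold for every $M\in\M$, every flat Riemannian bundle, and every
$(\eps,\eta)$-discretization with $\eps\le\eps_0$.
\end{cor}

\textbf{Proof}: by the harmonic radius estimate of \cite{AC} and the smoothing theorem of
\cite{PWY}, there is a metric $g'$ with $e^{-\eta}g\le g'\le e^{\eta}g$ whose sectional
curvature is bounded in absolute value in terms of $m,\kappa,r_0,\eta$. Croke's inequality for
$g$ bounds the volumes of small $g'$-balls from below. By \cite{CGT}, it follows that
$(M,g')\in\B$ for some $r=r(m,\kappa,r_0,\eta)>0$.

The set $X$ is an $(\eps,C\eta)$-discretization of $(M,g')$, with the same combinatorial
Laplacian. So Theorem \ref{main} applies to $g'$ once $\eps^2\le\eta r^2$. Finally,
$\lambda_{k,p}(M)$ is a min-max value of $\|d\beta\|^2/\operatorname{dist}(\beta,\ker d)^2$,
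which involves the metric only through $L^2$-norms (this observation is due to Dodziuk
\cite{Do}). Hence the eigenvalues of $g$ and $g'$ agree up to a factor $1+O(\eta)$. $\Box$

\medskip

In the next statement the weights are computed from the graph itself. Only $m$ and $\eps$ need
to be known. Let $v_m$ be the volume of the unit ball of $\R^m$.

\begin{cor}\label{random}
Let $X_N$ consist of the first $N$ terms of a sequence of independent points of a closed
Riemannian manifold $M$, all with the same continuous positive density. Suppose that
\[
\eps_N\to0,\qquad N\eps_N^m/\log N\to\infty .
\]
Join two points if their distance is less than $\eps_N$. Here one may use either the geodesic
distance or the Euclidean distance of a fixed smooth isometric embedding. Put
$\mu_x=v_m\eps_N^m/(1+\deg x)$. Then almost surely, for $0\le p\le m$, the space of harmonic
$p$-cochains has dimension $b_p(M;E)$ for all large $N$, and
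\[
\lambda_{k,p}(X_N)\longrightarrow\lambda_{k,p}(M)\qquad\text{for every }k .
\]
\end{cor}

\textbf{Proof}: fix a small $\eta>0$, write $\eps=\eps_N$, and let $\varrho$ be the density. For
large $N$, condition i) of Definition \ref{disc} holds for both distances. Partition $M$ into the
Voronoi cells of a maximal $\eta\eps/4$-separated set. There are at most $N$ cells, each of volume
at least $c(\eta\eps)^m$. By the Chernoff bound, the probability that some cell $U$ does not
contain $(1\pm\eta)N\int_U\varrho$ points is at most
\[
2N\exp\big(-c\,\eta^{m+2}N\eps^m\min\varrho\big).
\]
This is summable in $N$. So almost surely all the counts are correct for large $N$.

Summing them over the cells near $x$ gives $1+\deg x=(1+O(\eta))N\varrho(x)v_m\eps^m$. Hence
$\sum_{x\in U}\mu_x=(1+O(\eta))Vol(U)$ for every cell. Let $\pi_x$ be the normalized volume of the
cell of $x$. Then $X_N$ is an $(\eps,C\eta)$-discretization. Apply Theorem \ref{main}, and let
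$\eta$ tend to $0$ along a sequence. $\Box$

\begin{rmk}
The range of $\eps_N$ is optimal up to the window $N\eps_N^m\asymp\log N$. Below that window the
graph has isolated vertices with high probability (see \cite{Pe}), and even $b_0$ is wrong.
\end{rmk}

\section{An obstruction for the Dirac operator}\label{secdirac}

Let $M_\infty\to M$ be a $\Z^2$-covering of a closed Riemannian spin manifold, and put
$M_q=M_\infty/q\Z^2$. The manifolds $M_q$ all have the same local geometry. Lift a discretization
of $M$ to each of them.

A \emph{local} construction attaches a finite-dimensional space to each vertex and a linear map to
each pair of vertices at bounded distance, using only the geometry and the discretization in a ball
of fixed radius. The operators of \cite{Ma2} and of Section \ref{settings} are of this kind. For
large $q$, any such construction gives on $M_q$ a convolution operator $A_q$ on functions
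$(\Z/q)^2\to\C^\ell$. Its symbol $A(z_1,z_2)$ is an $\ell\times\ell$ matrix of Laurent polynomials
which does not depend on $q$.

\begin{thm}\label{dirac}
For every $m\ge3$ there is a closed Riemannian spin $m$-manifold $M$ with a $\Z^2$-covering such
that the following holds. If $D_q$ is the Dirac operator of $M_q$, then for every matrix $A$ of
Laurent polynomials,
\[
\dim\ker A_q\ne\dim\ker D_q\qquad\text{for infinitely many }q .
\]
In particular, no local construction satisfies (\ref{old}) for the square of the Dirac operator and
all $k$ up to the size of the discrete operator, even with constants depending on $q$.
\end{thm}

\textbf{Proof}: first let $m=3$. Consider the Heisenberg group, that is $\R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+4xy').
\]
Declare the left-invariant fields $E_1=\partial_x$, $E_2=\partial_y+4x\partial_z$,
$E_3=\partial_z$ orthonormal, so that $[E_1,E_2]=4E_3$. Let $M_q$ be the quotient by the lattice
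$(2\pi q\Z)^2\times\frac{\pi^2}2\Z$, with the spin structure given by this frame, and let $M=M_1$.
The Dirac spectrum of such manifolds was computed by Ammann and B\"ar \cite{AB}. We recall the part
that we need.

Write $e_i$ for Clifford multiplication by $E_i$ on $\C^2$. The spin connection has coefficients
$e_2e_3$, $-e_1e_3$, $-e_1e_2$ in the directions $E_1$, $E_2$, $E_3$. Hence
\[
D_q=D^0+e_1e_2e_3=D^0\pm1,\qquad D^0=\sum_ie_iE_i ,
\]
and $(D^0)^2=-\sum_iE_i^2+4e_1e_2E_3$. Decompose the spinors according to the eigenvalues $i\nu$
of $E_3$, where $\nu\in\frac4\pi\Z$. On such an eigenspace, the commutation relation gives
\[
\|E_1\varphi\|^2+\|E_2\varphi\|^2\ge|([E_1,E_2]\varphi,\varphi)|=4|\nu|\|\varphi\|^2 .
\]
So $(D^0)^2\ge\nu^2$ there. For $\nu\ne0$ this exceeds $1$, and there is no harmonic spinor. For
$\nu=0$, $D^0$ is the Dirac operator of the flat torus $\R^2/(2\pi q\Z)^2$, with eigenvalues
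$\pm|k|$, $k\in q^{-1}\Z^2$. Therefore
\begin{equation}\label{circle}
\dim\ker D_q=\#\{(a,b)\in\Z^2:\ a^2+b^2=q^2\}.
\end{equation}
By Jacobi's two-square formula, this equals $4(2j+1)$ for $q=5^j$, and is at most four times the
number of divisors of $q^2$. So the sequence (\ref{circle}) is unbounded and is $o(q)$. For $m>3$,
take the product with a flat torus carrying parallel spinors. This multiplies (\ref{circle}) by a
positive constant.

On the other hand, the Fourier transform gives
\[
\dim\ker A_q=\sum_{z_1^q=z_2^q=1}\dim\ker A(z_1,z_2).
\]
If $\det A$ vanishes identically, this is at least $q^2$. Otherwise we use the theorem of Ihara,
Serre and Tate \cite{Lg}: an irreducible curve in $(\C^*)^2$ containing infinitely many torsion
points is the translate of a subtorus by a torsion point. If the curve $\det A=0$ has no component
of this form, it contains finitely many torsion points, and $\dim\ker A_q$ is bounded. If it has
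one, then $\dim\ker A_q\ge q$ whenever $q$ is a multiple of the order of that torsion point. (This
dichotomy also underlies the periodicity of Betti numbers in abelian coverings \cite{SA}.) In every
case, $\dim\ker A_q$ differs from $\dim\ker D_q$ for infinitely many $q$.

Finally, $\dim\ker D_q<\ell q^2$ for large $q$. So (\ref{old}) for $k\le\ell q^2$ would force the
two kernels to have the same dimension. $\Box$

\appendix

\section{Appendix: proof of Lemma \ref{local}}\label{app}

The curvature tensor is bounded by $Cr^{-2}$, and $\eps^2r^{-2}\le\eta$. Along a geodesic
$[0,1]\to M$ of length at most $40\eps$, the Jacobi equation in a parallel frame therefore reads
$J''=O(\eta)J$. If $J(0)=0$, integrating twice gives
\begin{equation}\label{jacobi}
J(t)=t(I+O(\eta))J'(0),\qquad\text{hence}\qquad J(t)=t(I+O(\eta))J(1).
\end{equation}

Let $(e_i)$ be the orthonormal frame on $B_o$ obtained by parallel transport along the rays from
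$o$. Applied to these rays, (\ref{jacobi}) shows that the coordinate fields are $e_i+O(\eta)$. Since
$B_o$ is convex for both metrics, this proves i).

The connection form of $(e_i)$ vanishes in the radial direction. It is obtained by integrating the
curvature along the rays, so
\begin{equation}\label{gauge}
|\nabla e_i|\le C\eps r^{-2}\le C\eta/\eps .
\end{equation}
Consequently, parallel transport along any geodesic of $B_o$ is $I+O(\eta)$ in coordinates. The
velocity of $\gamma(x,y,\cdot)$ is parallel, so in coordinates it is constant up to $O(\eta\eps)$.
Its integral is $y-x$. This gives the first two formulas of ii). The derivatives of $\gamma$ with
respect to $y$ and $x$ are Jacobi fields vanishing at one end, so the other two follow from
(\ref{jacobi}).

For iii), let $\bar\omega$ be the form whose components in the frame $(e_i)$ are the means over $B_o$
of those of $\omega$. The Euclidean Poincar\'e inequality and (\ref{gauge}) give
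$\|\omega-\bar\omega\|_{B_o}\le CN_o(\omega)$. Let $\omega_o$ have the same constant components in the
coordinate frame. Then $|\omega_o-\bar\omega|\le C\eta|\bar\omega|$ and
$\|\bar\omega\|_{B_o}\le C\|\omega\|_{B_o}$, which proves iii). $\Box$

\end{document}
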